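\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ree}{Re}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmq}{Remark}

\title{A direct proof of the central limit theorem and of stable laws
for intermittent maps\footnote{\emph{keywords}: intermittency,
Gibbs--Markov map, central limit theorem, stable laws, Kac's formula,
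Poisson equation. \emph{2020 Mathematics Subject Classification:}
37A50, 37C30, 37E05, 60F05.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gou\"ezel's central limit theorem and stable
limit theorem for Markov maps with a Gibbs--Markov first return map.
The characteristic function of a Birkhoff sum is computed directly on
the whole space, from a telescoping sum, Kac's formula and the Poisson
equation of the first return map. The argument needs no perturbation
theory of operators, no renewal theory, no maximal inequality and no
limit theorem for the induced map.
\end{abstract}

\section{Introduction and statement of results}

\subsection{Introduction}

Let $T$ preserve a probability measure $m$ on a space $X$, and write
$S_nf=\sum_{k<n}f\circ T^k$. Suppose that the first return map to a
subset $Y$ is uniformly expanding, as happens when $T$ is an interval
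map with a neutral fixed point. Gou\"ezel \cite{Gou04} proved that the
limit law of $S_nf$, normal or stable, is then governed by the sum
$f_Y$ of $f$ along one excursion from $Y$. His proof perturbs Sarig's
operator renewal sequences \cite{Sar02} and relies on a noncommutative
Wiener lemma.

A more elementary route has since become standard. It has two stages.
First, one proves a limit theorem for the induced map, by following
the leading eigenvalue of a perturbed transfer operator
\cite{Nag57,AD01a,AD01b,Gou10} or, in the $L^2$ case, by a martingale
limit theorem \cite{Gor69}. Second, one returns to $T$ by a random
change of time \cite{Zwe03,MT04,Gou07,Zwe07,MZ15}. The second stage
requires a change of initial measure, and a bound on the induced sums
over a random window of indices. This bound comes from extra
assumptions on the return time, from a maximal inequality, or from a
functional limit theorem. The version closest to our statements is
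that of Chazottes and Gou\"ezel \cite[Section 2]{CG07}. For integrable
observables, they combine the spectral method, tightness of the maxima
of the induced sums and an inducing theorem, and need no extra
assumption on the return time.

In this paper, both stages are replaced by one computation, the proof
of Theorem \ref{thm:abstract}. It is the same for the normal law, the
nonstandard normal law and the stable laws. Its only input from the
expansion of the induced map is a bound for the solution of the
Poisson equation, which we also prove. The novelty lies in the proof
rather than in the statements. One point in the stable limit theorem
of \cite{Gou04}, the centering, needs a correction; see the remark
after Theorem \ref{thm:stable}.

\subsection{The result for Markov maps}

\subsubsection{Definitions}
\label{sec:def}

Sets, functions, suprema and H\"older constants are understood up to
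null sets. A nonsingular map $T$ of a Lebesgue space $(X,m)$ is
\emph{Markov} for a countable generating partition $\cA$, made of sets
of positive measure, if it sends each $a\in\cA$ bijectively onto a
union of elements of $\cA$, with a nonsingular inverse. It is
\emph{topologically mixing} if, given $a,b\in\cA$, one has
$b\subset T^na$ for all large $n$.

Assume that $m$ is an invariant probability measure, and let $Y$ be a
nonempty union of elements of $\cA$. Put
\[
\phi(x)=\inf\{n\geq1 : T^nx\in Y\},\qquad F=T^\phi:Y\to Y,\qquad
f_Y=\sum_{j<\phi}f\circ T^j\quad\text{on }Y.
\]
The map $F$ preserves the restriction of $m$ to $Y$, which we do not
normalize. It is Markov for the partition $\cD$ of $Y$ according to
the value of $\phi$ and the $\cA$-itinerary at times
$0,\dots,\phi-1$. Each image $Fd$, $d\in\cD$, is a union of elements
of $\cA$.

For $x,y\in Y$, let $s(x,y)$ be the least $n\geq0$ such that $F^nx$
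and $F^ny$ lie in different elements of $\cD$. Given
$\theta\in(0,1)$, a function $w$ on $Y$ and a set $c\subset Y$, let
$Dw(c)\in[0,\infty]$ be the best constant in
\[
|w(x)-w(y)|\leq Dw(c)\,\theta^{s(x,y)},\qquad x,y\in c.
\]
Let $J={\rm d}m/{\rm d}(m\circ F)$ be the inverse Jacobian of $F$. We
call $F$ \emph{Gibbs--Markov} if it has big images and H\"older
distortion, that is, if for some $\theta$
\begin{equation}
\label{eq:GM}
\eta:=\inf_{d\in\cD}m(Fd)>0,\qquad \sup_{d\in\cD}D(\log J)(d)<\infty.
\end{equation}

\subsubsection{Main results}

As in \cite{Gou04}, we assume that $T$ is a topologically mixing,
probability preserving Markov map and that $F$ is Gibbs--Markov. The
observable $f:X\to\R$ is measurable and satisfies
\begin{equation}
\label{eq:R}
\sum_{d\in\cD}m(d)\,Df_Y(d)<\infty.
\end{equation}
Since $D$ decreases when $\theta$ increases, we may use the same
$\theta$ in \eqref{eq:GM} and \eqref{eq:R}. The class $I(X,Y)$ of
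\cite{Gou04} is defined by \eqref{eq:R} with an additional factor
$\phi(d)$, together with a regularity condition on $f$ itself. Thus
every $f\in I(X,Y)$ satisfies \eqref{eq:R}. We do not assume that $f$
is integrable. When it is, $\int_Yf_Y\dd m=\int_Xf\dd m$ by Kac's
formula.

\begin{thm}[Central limit theorem]
\label{thm:CLT}
Assume \eqref{eq:R}, $f_Y\in L^2$ and $\int_Yf_Y\dd m=0$. Then
$S_nf/\sqrt n$ converges in distribution to $\cN(0,\sigma^2)$ for some
$\sigma^2\geq0$. The variance vanishes exactly when
$f=\chi\circ T-\chi$ for a measurable function $\chi:X\to\R$.
\end{thm}

Outside $L^2$, the Birkhoff sums behave like sums of independent
variables. Let $\xi_1,\xi_2,\dots$ be independent, each having the law
under $m$ of the function equal to $f_Y$ on $Y$ and to $0$ elsewhere.

\begin{thm}[Convergence to stable laws]
\label{thm:stable}
Assume \eqref{eq:R} and $f_Y\notin L^2$. Let $B_n\to\infty$. If
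$(\xi_1+\dots+\xi_n)/B_n$ converges in distribution to a random
variable $W$, then so does $S_nf/B_n$.
\end{thm}

The classical theory of independent sums \cite[Section XVII.5]{Fel71}
provides $B_n$ and $W$ in the following cases, which are those of
\cite{Gou04}. When $p>1$, we assume $\int_Yf_Y\dd m=0$.
\begin{itemize}
\item Let $p\in(0,1)\cup(1,2)$. Suppose that
$m(f_Y>x)=(c_1+o(1))x^{-p}L(x)$ and $m(f_Y<-x)=(c_2+o(1))x^{-p}L(x)$,
with $L$ slowly varying and $c_1+c_2>0$. If $nL(B_n)\sim B_n^p$, then
$W$ is the stable variable $X_{p,c,\beta}$ given by
\begin{gather*}
E(e^{itX_{p,c,\beta}})=
\exp\bigl(-c|t|^p(1-i\beta\sgn(t)\tan(p\pi/2))\bigr),\\
c=(c_1+c_2)\Gamma(1-p)\cos(p\pi/2),\qquad
\beta=\frac{c_1-c_2}{c_1+c_2}.
\end{gather*}
\item Let $p=2$. Suppose that $L(x)=\int_{\{|f_Y|\leq x\}}f_Y^2\dd m$
is unbounded and slowly varying. If $nL(B_n)\sim B_n^2$, then
$W=\cN(0,1)$.
\end{itemize}

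\begin{rmq}
For $p>1$, Theorem 1.2 of \cite{Gou04} (in the November 2002 version)
also allows $\mu=\int_Yf_Y\dd m$ to be nonzero, and asserts the same
limit for $(S_nf-n\mu)/B_n$. The proof given there treats the case
$\mu=0$, and the assertion is false without this restriction. Indeed,
take $f\equiv1$ for one of the maps of Section \ref{sec:LSV}. Then
$f_Y=\phi$ is attracted to a stable law of index $1/\alpha$ and
$\mu=1$, but $S_nf-n\mu=0$.

The correct statement for $\mu\neq0$ is Theorem \ref{thm:stable}
applied to $f-\mu$. Its induced function $f_Y-\mu\phi$ is centered and
satisfies \eqref{eq:R}, and it is the tails of this function that
matter. One recovers the original assertion whenever they have the
same asymptotics as those of $f_Y$.
\end{rmq}

\subsection{Application to one-dimensional maps}
\label{sec:LSV}

For $1/2<\alpha<1$, consider the Liverani--Saussol--Vaienti map
\[
T(x)=x(1+2^\alpha x^\alpha)\ \text{ on }[0,1/2],\qquad
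T(x)=2x-1\ \text{ on }(1/2,1].
\]
Let $x_0=1$, and let $x_{n+1}$ be the preimage of $x_n$ in $[0,1/2]$.
We take the following standard facts from \cite{LSV99,You99}. There is
an absolutely continuous invariant probability measure $m$, whose
density $h$ is positive and Lipschitz on $[1/2,1]$. The map $T$ is
Markov and topologically mixing for the partition into the intervals
$(x_{n+1},x_n)$, and $x_n\sim\frac12(\alpha n)^{-1/\alpha}$. The first
return map to $Y=(1/2,1)$ is Gibbs--Markov, with $F'\geq2$.

\begin{thm}
\label{thm:LSV}
Let $f:[0,1]\to\R$ be H\"older, with $\int f\dd m=0$.

If $|f(x)|\leq Cx^\gamma$ for some $\gamma>\alpha-1/2$, then the
conclusions of Theorem \ref{thm:CLT} hold.

If $f(0)\neq0$, then $S_nf/n^\alpha$ converges in distribution to
$X_{1/\alpha,c,\sgn f(0)}$, where
\[
c=\frac{h(1/2)}4\Bigl(\frac{|f(0)|}\alpha\Bigr)^{1/\alpha}
\Gamma(1-1/\alpha)\cos\Bigl(\frac\pi{2\alpha}\Bigr).
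\]
\end{thm}

This contains \cite[Theorem 1.3]{Gou04}, because
$(2\alpha-1)/(\alpha+1)>\alpha-1/2$.

\begin{proof}
Let $\kappa$ be a H\"older exponent of $f$, and take
$\theta\geq2^{-\kappa}$. For $x,y\in d\in\cD$ and $j<\phi(d)$, we have
$|T^jx-T^jy|\leq|Fx-Fy|\leq2^{1-s(x,y)}$. Hence
$Df_Y(d)\leq C\phi(d)$, and \eqref{eq:R} follows from Kac's formula.
Moreover,
\[
m(\phi>n)=m\Bigl(\frac12,\frac{1+x_n}2\Bigr)
\sim\frac{h(1/2)}4(\alpha n)^{-1/\alpha}.
\]
On $Y$ we have $T^jy\leq x_{\phi(y)-j}$ for $1\leq j<\phi(y)$. So a
bound $|f(x)-f(0)|\leq Cx^\gamma$ with $0<\gamma<\alpha$ gives
\[
|f_Y-f(0)\phi|\leq C\phi^{1-\gamma/\alpha}.
\]
In the first case, we may take $\alpha-1/2<\gamma<\alpha$. Then
$2(1-\gamma/\alpha)<1/\alpha$, so $f_Y\in L^2$ and Theorem
\ref{thm:CLT} applies. In the second case, any small $\gamma>0$ shows
that $f_Y\sim f(0)\phi$ as $\phi\to\infty$. The tails of $f_Y$ are
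therefore asymptotic to those of $f(0)\phi$, and Theorem
\ref{thm:stable} applies with $p=1/\alpha$ and $L=1$.
\end{proof}

\subsection{Strategy of the proof}

If the variables $f\circ T^k$ were independent, with characteristic
function $\lambda$ at the point $t$, then $e^{itS_nf}\lambda^{-n}$
would have mean $1$. We imitate this by dividing by $\lambda$
\emph{once at each visit to $Y$}, where $\lambda$ is now the average
of $e^{itf_Y}$ over $Y$. This gives
\[
Z_n=e^{itS_nf}\lambda^{-S_n1_Y}.
\]
We shall see that $Z_n-1$ is a twisted coboundary. Its sum along an
excursion therefore telescopes, and Kac's formula turns the estimate
$\int Z_n\approx1$ into a question about a single step of $F$. The
Poisson equation answers that question. The random number of visits
$S_n1_Y$ occurs only as the exponent of $\lambda=1+O(1/n)$. The ergodic
theorem is enough to deal with it, and this is why no maximal
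inequality is needed.

The individual ingredients have a history. The compensated exponential
goes back to Wald \cite{Wal44} and underlies Jakubowski's principle of
conditioning \cite{Jak86}. The Poisson equation is the basis of
Gordin's method \cite{Gor69} and of the perturbed test functions of
\cite{PSV77}. It was used to obtain stable laws for Markov chains in
\cite{JKO09,EJV20}. Our test function is a first order approximation
to the eigenfunction in Nagaev's method \cite{Nag57}. Two small steps
of Section \ref{sec:proofs} are borrowed from \cite{Gou04} and
\cite{Gou10}, and are marked as such. To our knowledge, the way in
which Theorem \ref{thm:abstract} combines these ideas with Kac's
formula, so as to bypass both stages of the usual proof, is new.

Section \ref{sec:abstract} contains the computation just described.
Section \ref{sec:uniform} solves the Poisson equation, and Section
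\ref{sec:proofs} deduces Theorems \ref{thm:CLT} and \ref{thm:stable}.

\section{An abstract limit theorem}
\label{sec:abstract}

In this section, $T$ is any ergodic probability preserving map and $Y$
is any set of positive measure. We recall \cite[Section 1.5]{Aar97}
that $F$ is then ergodic and that Kac's formula holds:
\begin{equation}
\label{eq:Kac}
\int_Xw\dd m=\int_Y\sum_{j<\phi}w\circ T^j\dd m,\qquad w\in L^1(m).
\end{equation}
In particular, $\phi$ is integrable on $Y$. Let $P$ be the transfer
operator of $F$, defined by
$\int_YPw\cdot G\dd m=\int_Yw\cdot G\circ F\dd m$ for $w\in L^1$ and
bounded $G$. It is a contraction of $L^1$, and $P(w\circ F)=w$. We
write $\overline w=m(Y)^{-1}\int_Yw\dd m$ for the average of $w$.

\begin{thm}
\label{thm:abstract}
Let $f:X\to\R$ be measurable, let $t_n\to0$, and let $\lambda_n$ be
the average of $e^{it_nf_Y}$ over $Y$. Assume that
\begin{equation}
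\label{eq:H1}
n\int_Y(1-e^{it_nf_Y})\dd m\to\omega\in\C,
\end{equation}
and that there are functions $v_n$ on $Y$ with
\begin{equation}
\label{eq:H2}
v_n-Pv_n=P(e^{it_nf_Y})-\lambda_n,\qquad
\norm{v_n}_\infty=o(n^{-1/2}).
\end{equation}
Then $\int_Xe^{it_nS_nf}\dd m\to e^{-\omega}$.
\end{thm}

\begin{proof}
By \eqref{eq:H1}, $n(1-\lambda_n)\to\omega/m(Y)$. So there is $M$ such
that $1\leq|\lambda_n|^{-n}\leq M$ for all large $n$. For such $n$,
set
\[
Z_k=e^{it_nS_kf}\lambda_n^{-S_k1_Y},\qquad G=\sum_{k<n}Z_k,\qquad
\rho=\frac{e^{it_nf_Y}}{\lambda_n},\qquad u=\lambda_n+v_n.
\]
All these functions depend on $n$. We have $|Z_k|\leq M$ for
$k\leq n$, whence $|G|\leq nM$. An excursion meets $Y$ only at its
starting point, so on $Y$
\begin{equation}
\label{eq:excursion}
Z_j=e^{it_nS_jf}/\lambda_n\quad\text{for }1\leq j\leq\phi,
\qquad\text{and in particular}\quad Z_\phi=\rho.
\end{equation}

\emph{Step 1: telescoping along an excursion.}
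The relation $Z_{j+k}=Z_j\cdot Z_k\circ T^j$ gives
$Z_n-1=Z_1\cdot G\circ T-G$. Compose this with $T^j$ and multiply by
$Z_j$:
\[
Z_j\cdot(Z_n-1)\circ T^j=Z_{j+1}\cdot G\circ T^{j+1}-Z_j\cdot G\circ T^j.
\]
Summing over $j<\phi$, we obtain on $Y$
\begin{equation}
\label{eq:telescope}
\sum_{j<\phi}Z_j\cdot(Z_n-1)\circ T^j=\rho\cdot G\circ F-G.
\end{equation}

\emph{Step 2: the right side of \eqref{eq:telescope}, integrated
against $u$, tends to $0$.}
Since $\rho u=e^{it_nf_Y}+v_n+(\rho-1)v_n$, the equation in
\eqref{eq:H2} says that $P(\rho u)-u=P((\rho-1)v_n)$. Thus
\[
\Bigl|\int_Yu\,(\rho\cdot G\circ F-G)\dd m\Bigr|
=\Bigl|\int_Y(P(\rho u)-u)\,G\dd m\Bigr|
\leq nM\norm{\rho-1}_1\norm{v_n}_\infty.
\]
The function $\rho$ has average $1$ and constant modulus
$|\lambda_n|^{-1}$. Therefore
\[
\norm{\rho-1}_1^2\leq\norm{\rho-1}_2^2=m(Y)(|\lambda_n|^{-2}-1)=O(1/n),
\]
and the preceding bound is $n\cdot O(n^{-1/2})\cdot o(n^{-1/2})=o(1)$.

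\emph{Step 3: $\int_XZ_n\dd m\to1$.}
Apply \eqref{eq:Kac} to $w=Z_n-1$. It shows that the left side of
\eqref{eq:telescope}, integrated against $u$, differs from
$\int_X(Z_n-1)\dd m$ by at most
\[
(M+1)\int_Y\sum_{j<\phi}|uZ_j-1|\dd m.
\]
We have $u\to1$ uniformly. By \eqref{eq:excursion} and $t_n\to0$, the
integrand tends to $0$ pointwise and is bounded by a constant times
$\phi$. So the integral tends to $0$ by dominated convergence. With
Step 2, this proves the claim.

\emph{Step 4: conclusion.}
We know that $-n\log\lambda_n\to\omega/m(Y)$, and the ergodic theorem
gives $S_n1_Y/n\to m(Y)$ almost everywhere. Hence
$\lambda_n^{-S_n1_Y}\to e^\omega$ almost everywhere, with modulus at
most $M$. It follows that $Z_n-e^\omega e^{it_nS_nf}\to0$ in $L^1$.
By Step 3, $e^\omega\int_Xe^{it_nS_nf}\dd m\to1$.
\end{proof}

\section{The Poisson equation in the uniform case}
\label{sec:uniform}

We return to the setting of the main theorems. The results of this
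section are classical (see \cite[Chapter 4]{Aar97} and \cite{AD01a}),
and are proved here so that the argument is complete. Constants $C$
depend only on the map and on $\theta$.

\subsection{Distortion and ergodicity}

A \emph{$k$-cylinder} is an element $c$ of
$\bigvee_{i<k}F^{-i}\cD$, with $k\geq1$. Its image $F^kc$ is a union
of elements of $\cD$, of measure at least $\eta$. For $x\in F^kc$, let
$x'$ be its preimage in $c$, and put $J_c(x)=\prod_{i<k}J(F^ix')$.
Then $P^k(1_cw)(x)=J_c(x)w(x')$ on $F^kc$, and $P^k(1_cw)=0$
elsewhere.

For $x,y\in F^kc$ and $i\leq k$, we have
$s(F^ix',F^iy')=k-i+s(x,y)$. Summing a geometric series, we get
$|\log J_c(x)-\log J_c(y)|\leq C\theta^{s(x,y)}$ from \eqref{eq:GM}.
Since $\int_{F^kc}J_c\dd m=m(c)$ and $\eta\leq m(F^kc)\leq1$, this
yields
\begin{equation}
\label{eq:dist}
C^{-1}m(c)\leq J_c(x)\leq Cm(c),\qquad
|J_c(x)-J_c(y)|\leq Cm(c)\,\theta^{s(x,y)}.
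\end{equation}

\begin{lem}
\label{lem:ergodic}
The map $T$ is ergodic.
\end{lem}

\begin{proof}
Let $A$ be an invariant set. Passing to the complement if necessary,
assume $m(A\cap Y)>0$. Choose a finite family $\cD_0\subset\cD$ whose
union has measure greater than $m(Y)-\eta$. Then every image $F^kc$
contains an element of $\cD_0$.

The cylinders generate the $\sigma$-algebra of $Y$. So, for each
$\epsilon>0$, some $k$-cylinder $c$ satisfies
$m(c\setminus A)\leq\epsilon m(c)$. By invariance and \eqref{eq:dist},
$m(F^kc\setminus A)\leq C\epsilon$. As $\cD_0$ is finite and $\epsilon$
is arbitrary, $A$ contains some $d\in\cD_0$. It then contains $Fd$,
hence some $a\in\cA$, hence $\bigcup_nT^na$. This union is $X$ by
topological mixing.
\end{proof}

Topological mixing will not be used again.

\subsection{Solution of the Poisson equation}

For $w:Y\to\C$, define
\[
\norm w=\norm w_\infty+\sup_{d\in\cD}Dw(d),\qquad
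N(w)=\norm w_1+\sum_{d\in\cD}m(d)Dw(d).
\]
Let $\cL$ be the Banach space of functions with $\norm w<\infty$. Note
that $N(w)\leq\norm w$.

\begin{prop}
\label{prop:Poisson}
If $N(w)<\infty$, there is $v\in\cL$ such that
\[
v-Pv=Pw-\overline w,\qquad \norm v\leq CN(w).
\]
\end{prop}

\begin{proof}
Let $c$ be a $k$-cylinder. Each $d\in\cD$ is either contained in
$F^kc$ or disjoint from it, so \eqref{eq:dist} gives
\[
\norm{P^k(1_cw)}\leq Cm(c)\Bigl(\sup_c|w|+\theta^kDw(c)\Bigr).
\]
Let $w_c$ be the average of $w$ over $c$. As $s\geq k$ on $c\times c$,
we have $\sup_c|w-w_c|\leq\theta^kDw(c)$. Applying the previous
inequality to $1$ and to $w-w_c$, we find
\begin{equation}
\label{eq:cyl}
\norm{P^k1_c}\leq Cm(c),\qquad
\norm{P^k(1_cw)-w_cP^k1_c}\leq C\theta^km(c)Dw(c).
\end{equation}
Summing \eqref{eq:cyl} over $c$ with $k=1$ gives
$\norm{Pw}\leq CN(w)$. In particular, $P$ is bounded on $\cL$. It
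remains to show that $I-P$ has a bounded inverse on
$\cL_0=\{v\in\cL:\overline v=0\}$, since we can then take
$v=(I-P)^{-1}(Pw-\overline w)$.

By \eqref{eq:cyl}, the operator $K_kw=\sum_cw_cP^k1_c$ on $\cL$ is a
norm convergent sum of operators of rank one, hence compact, and
$\norm{P^k-K_k}\leq C\theta^k$. Fix $k$ with $C\theta^k<1$. For
$0\leq r\leq1$, the operator $I-r^kP^k$ is the sum of an invertible
operator and a compact one, so it is Fredholm. It is the product, in
either order, of $I-rP$ and $\sum_{i<k}r^iP^i$, so $I-rP$ is Fredholm
too. By continuity of the index in $r$, the index of $I-P$ is $0$.

If $v\in\cL$ and $Pv=v$, then
\[
\norm{v\circ F-v}_2^2=2\norm v_2^2-2\Ree\langle Pv,v\rangle=0,
\]
and $v$ is constant because $F$ is ergodic. The kernel of $I-P$ thus
consists of the constants, and its range has codimension one. This
range is contained in $\cL_0$, so it equals $\cL_0$. Hence $I-P$ is a
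bijection of $\cL_0$, and its inverse is bounded by the open mapping
theorem.
\end{proof}

\section{Proof of the main theorems}
\label{sec:proofs}

By Lemma \ref{lem:ergodic}, we may use Theorem \ref{thm:abstract}. By
L\'evy's continuity theorem, it suffices to identify the limit of the
characteristic functions at each fixed $t\neq0$. We write $g=f_Y$.

\subsection{Proof of Theorem \ref{thm:stable}}

Put $t_n=t/B_n$ and $w_n=e^{it_ng}-1$. We use the following classical
fact \cite[Section XVII.1, Theorem 1]{Fel71}. If $\Phi_n$ are
characteristic functions and $\Phi_n^n$ converges pointwise to a
continuous function, then $n(1-\Phi_n)$ converges pointwise to a
function $\omega$, and $\lim\Phi_n^n=e^{-\omega}$. The characteristic
function of $\xi_1/B_n$ at $t$ is $1+\int_Yw_n\dd m$. So \eqref{eq:H1}
holds, with $e^{-\omega}=E(e^{itW})$.

Since $Pw_n-\overline{w_n}=P(e^{it_ng})-\lambda_n$, Proposition
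\ref{prop:Poisson} will give \eqref{eq:H2} as soon as
$N(w_n)=o(n^{-1/2})$. For this we argue as in
\cite[Lemma 2.2]{Gou10}. First,
\[
\norm{w_n}_2^2=-2\Ree\int_Yw_n\dd m=O(1/n).
\]
As $|w_n/t_n|\to|g|$ and $g\notin L^2$, Fatou's lemma gives
$\norm{w_n}_2/|t_n|\to\infty$. Thus $t_n=o(n^{-1/2})$. Next, for every
$K>0$, the Cauchy--Schwarz inequality on $\{|g|>K\}$ gives
\[
\norm{w_n}_1\leq K|t_n|+m(|g|>K)^{1/2}\norm{w_n}_2.
\]
Multiply by $\sqrt n$, let $n\to\infty$ and then $K\to\infty$. We get
$\norm{w_n}_1=o(n^{-1/2})$. Finally, $Dw_n(d)\leq|t_n|Dg(d)$, so
$\sum_dm(d)Dw_n(d)=O(|t_n|)=o(n^{-1/2})$ by \eqref{eq:R}.

Theorem \ref{thm:abstract} now shows that
$\int_Xe^{itS_nf/B_n}\dd m\to E(e^{itW})$. \qed

\subsection{Proof of Theorem \ref{thm:CLT}}

\emph{Step 1: reduction to $Pg=0$.}
This is Gordin's decomposition \cite{Gor69}. As $N(g)<\infty$ and
$\overline g=0$, Proposition \ref{prop:Poisson} gives $\psi\in\cL$
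with $\psi-P\psi=Pg$. Taking the real part, we may assume that $\psi$
is real. Extend $\psi$ by $0$ outside $Y$, and set
$\tilde f=f+\psi-\psi\circ T$. Then
\[
\tilde f_Y=g+\psi-\psi\circ F,\qquad P\tilde f_Y=Pg+P\psi-\psi=0.
\]
The function $\psi\circ F$ belongs to $\cL$, because
$D(\psi\circ F)(d)\leq2\norm\psi/\theta$. So $\tilde f$ satisfies the
hypotheses of the theorem. Moreover,
$|S_n\tilde f-S_nf|\leq2\norm\psi_\infty$, and $\tilde f$ is a
coboundary if and only if $f$ is. We may therefore replace $f$ by
$\tilde f$ and assume that $Pg=0$. Set $\sigma^2=\int_Yg^2\dd m$.

\emph{Step 2: convergence.}
Put $t_n=t/\sqrt n$ and $w_n=e^{it_ng}-1-it_ng$. Then
$|nw_n|\leq t^2g^2/2$ and $nw_n\to-t^2g^2/2$ pointwise. Hence
$\norm{w_n}_1=O(1/n)$ and, by dominated convergence, \eqref{eq:H1}
holds with $\omega=\sigma^2t^2/2$.

The derivative of $x\mapsto e^{it_nx}-1-it_nx$ has modulus at most
$|t_n|\min(2,|t_nx|)$. Therefore
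\[
\sum_{d\in\cD}m(d)Dw_n(d)\leq
|t_n|\sum_{d\in\cD}m(d)Dg(d)\min\Bigl(2,|t_n|\sup_d|g|\Bigr).
\]
Each $\sup_d|g|$ is finite, since $Dg(d)$ is. By \eqref{eq:R} and
dominated convergence, the last sum tends to $0$. Thus
$N(w_n)=o(n^{-1/2})$.

As $Pg=0$ and $\overline g=0$, we again have
$Pw_n-\overline{w_n}=P(e^{it_ng})-\lambda_n$. Proposition
\ref{prop:Poisson} gives \eqref{eq:H2}, and Theorem
\ref{thm:abstract} gives
$\int_Xe^{itS_nf/\sqrt n}\dd m\to e^{-\sigma^2t^2/2}$.

\emph{Step 3: vanishing of the variance.}
If $f=\chi\circ T-\chi$, then $S_nf/\sqrt n=(\chi\circ T^n-\chi)/\sqrt n$
tends to $0$ in probability, so $\sigma^2=0$.

Conversely, if $\sigma^2=0$, then $g=0$. As in
\cite[Proposition 4.7]{Gou04}, define $\chi=-\sum_{j<\phi}f\circ T^j$
on the whole of $X$, where $\phi$ is finite almost everywhere by
ergodicity. This function vanishes on $Y$. If $Tx\notin Y$, then
$\phi(Tx)=\phi(x)-1$, so $\chi(Tx)-\chi(x)=f(x)$. If $Tx\in Y$, then
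$\chi(Tx)=0$ and $\chi(x)=-f(x)$, and the same equality holds. Hence
$f=\chi\circ T-\chi$. \qed

\begin{thebibliography}{Gou10}

\bibitem[Aar97]{Aar97}
J.~Aaronson.
\emph{An introduction to infinite ergodic theory}.
Mathematical Surveys and Monographs 50, American Mathematical Society,
1997.

\bibitem[AD01a]{AD01a}
J.~Aaronson and M.~Denker.
Local limit theorems for partial sums of stationary sequences generated
by Gibbs--Markov maps.
\emph{Stoch. Dyn.}, 1:193--237, 2001.

\bibitem[AD01b]{AD01b}
J.~Aaronson and M.~Denker.
A local limit theorem for stationary processes in the domain of
attraction of a normal distribution.
In \emph{Asymptotic methods in probability and statistics with
applications}, Birkh\"auser, 2001.

\bibitem[CG07]{CG07}
J.-R. Chazottes and S.~Gou\"ezel.
On almost-sure versions of classical limit theorems for dynamical
systems.
\emph{Probab. Theory Related Fields}, 138:195--234, 2007.
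arXiv:math/0601388.

\bibitem[EJV20]{EJV20}
M.~El Machkouri, A.~Jakubowski and D.~Voln\'y.
Stable limits for Markov chains via the Principle of Conditioning.
\emph{Stochastic Process. Appl.}, 130, 2020. arXiv:1808.04329.

\bibitem[Fel71]{Fel71}
W.~Feller.
\emph{An introduction to probability theory and its applications,
Vol.~II}. Second edition, Wiley, 1971.

\bibitem[Gor69]{Gor69}
M.~I. Gordin.
The central limit theorem for stationary processes.
\emph{Soviet Math. Dokl.}, 10:1174--1176, 1969.

\bibitem[Gou04]{Gou04}
S.~Gou\"ezel.
Central limit theorem and stable laws for intermittent maps.
\emph{Probab. Theory Related Fields}, 128:82--122, 2004.
Statements and numbering are quoted from the November 2002 version,
arXiv:math/0211117.

\bibitem[Gou07]{Gou07}
S.~Gou\"ezel.
Statistical properties of a skew product with a curve of neutral
points.
\emph{Ergodic Theory Dynam. Systems}, 27:123--151, 2007.
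arXiv:math/0311193.

\bibitem[Gou10]{Gou10}
S.~Gou\"ezel.
Characterization of weak convergence of Birkhoff sums for
Gibbs--Markov maps.
\emph{Israel J. Math.}, 180:1--41, 2010. arXiv:0809.0656.

\bibitem[Jak86]{Jak86}
A.~Jakubowski.
Principle of conditioning in limit theorems for sums of random
variables.
\emph{Ann. Probab.}, 14:902--915, 1986.

\bibitem[JKO09]{JKO09}
M.~Jara, T.~Komorowski and S.~Olla.
Limit theorems for additive functionals of a Markov chain.
\emph{Ann. Appl. Probab.}, 19:2270--2300, 2009. arXiv:0809.0177.

\bibitem[LSV99]{LSV99}
C.~Liverani, B.~Saussol and S.~Vaienti.
A probabilistic approach to intermittency.
\emph{Ergodic Theory Dynam. Systems}, 19:671--685, 1999.

\bibitem[MT04]{MT04}
I.~Melbourne and A.~T\"or\"ok.
Statistical limit theorems for suspension flows.
\emph{Israel J. Math.}, 144:191--209, 2004.

\bibitem[MZ15]{MZ15}
I.~Melbourne and R.~Zweim\"uller.
Weak convergence to stable L\'evy processes for nonuniformly
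hyperbolic dynamical systems.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 51:545--556, 2015.

\bibitem[Nag57]{Nag57}
S.~V. Nagaev.
Some limit theorems for stationary Markov chains.
\emph{Theory Probab. Appl.}, 2:378--406, 1957.

\bibitem[PSV77]{PSV77}
G.~C. Papanicolaou, D.~Stroock and S.~R.~S. Varadhan.
Martingale approach to some limit theorems.
In \emph{Papers from the Duke Turbulence Conference}, Duke Univ. Math.
Ser. III, 1977.

\bibitem[Sar02]{Sar02}
O.~Sarig.
Subexponential decay of correlations.
\emph{Invent. Math.}, 150:629--653, 2002.

\bibitem[Wal44]{Wal44}
A.~Wald.
On cumulative sums of random variables.
\emph{Ann. Math. Statist.}, 15:283--296, 1944.

\bibitem[You99]{You99}
L.-S. Young.
Recurrence times and rates of mixing.
\emph{Israel J. Math.}, 110:153--188, 1999.

\bibitem[Zwe03]{Zwe03}
R.~Zweim\"uller.
Stable limits for probability preserving maps with indifferent fixed
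points.
\emph{Stoch. Dyn.}, 3:83--99, 2003.

\bibitem[Zwe07]{Zwe07}
R.~Zweim\"uller.
Mixing limit theorems for ergodic transformations.
\emph{J. Theoret. Probab.}, 20:1059--1071, 2007.

\end{thebibliography}

\end{document}
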